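\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ad}{\operatorname{ad}}

\title[Image nonconcordance in arbitrary four-manifolds]
{Image nonconcordance of \(\pi_1\)-injective surfaces in arbitrary four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

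\begin{document}
\begin{abstract}
Niu constructed infinite families of homotopic \(\pi_1\)-injective surfaces,
pairwise not image-concordant, in certain aspherical mapping tori and their
stabilizations. We show that such families exist in every oriented
four-manifold that contains a positive-genus \(\pi_1\)-injective surface with
trivial normal bundle. This includes every closed oriented aspherical mapping
torus, and every genus \(g\geq1\) occurs. After one stabilization by
\(S^2\times S^2\), an arbitrary oriented four-manifold contains such a family
with a common framed dual sphere if and only if its fundamental group contains
a surface group. In a closed aspherical four-manifold, every
\(\pi_1\)-injective surface is homotopic to the members of such a family after
one stabilization. We also obtain families that no double-coset
self-intersection count detects. The main obstruction comes from nilpotent
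quotients of the meridian subgroup and needs no hypothesis on normalizers or
torsion.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Concordance of connected surfaces in a four-manifold depends strongly on the
ambient fundamental group. When this group is trivial, homologous surfaces of
equal genus are concordant, by a theorem of Sunukjian \cite{Sunukjian}. In
general there are mod-two obstructions, due to Freedman--Quinn \cite{FQ} and
Stong \cite{Stong}. The first of these governs the light bulb theorems of Gabai
\cite{Gabai} and Schneiderman--Teichner \cite{ST}. It also governs the
concordance classification of \(\pi_1\)-negligible surfaces with a framed dual,
due to Klug--Miller \cite{KM}.

We study the opposite case of \(\pi_1\)-injective surfaces. All our surfaces are
closed, connected, oriented and of positive genus, and a \emph{surface group} is
the fundamental group of such a surface. Two surfaces in a four-manifold \(Y\)
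are \emph{image-concordant} if they are the ends of a smooth embedding
\(\Sigma\times I\hookrightarrow Y\times I\), with no condition on
parametrizations or orientations. A \emph{nonconcordant family} is an infinite
set of homotopic embedded \(\pi_1\)-injective surfaces, no two of which are
image-concordant. In the stabilization \(Y\#(S^2\times S^2)\), put
\[
   P=S^2\times\{\mathrm{pt}\},\qquad P^*=\{\mathrm{pt}\}\times S^2 .
\]
A \emph{dual family} is a nonconcordant family whose members meet \(P^*\)
transversely in one point. Thus \(P^*\) is a common framed embedded dual sphere.
It kills the meridians, so the inclusion of each complement is a
\(\pi_1\)-isomorphism.

For each \(g\geq2\), Niu \cite{Niu} built a graph manifold \(N_g^K\) and a Dehn
twist \(\tau\) whose mapping torus \(Y_\tau\) contains a nonconcordant family of
genus \(g\). Tubing to \(P\) turns it into a dual family, and it survives all
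further stabilizations. The obstructions are mod-two counts \(FQ^D_\rho\) of
double curves, indexed by nontrivial self-dual double-cosets \(D\) of the
surface subgroup \(H\). The proof uses asphericity, infinitely many M\"obius
bands with distinct labels, and the fact that \(H\) is its own normalizer. This
leaves open how widespread the phenomenon is.

\begin{question}\label{q:main}
Which four-manifolds contain nonconcordant families, and which contain dual
families after one stabilization?
\end{question}

We answer the second part completely. For the first part we give a sufficient
condition that involves only one surface.

\begin{maintheorem}
Let \(Y\) be any connected oriented smooth four-manifold, and put
\(X=Y\#(S^2\times S^2)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that \(Y\) contains a \(\pi_1\)-injective surface \(S\) with
trivial normal bundle. Then \(Y\) contains
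\begin{enumerate}[label=\textup{(\alph*)}]
\item a nonconcordant family \(\{F_n\}\) such that \(\{F_n\#P\}\) is a dual
family in \(X\);
\item a nonconcordant family on which every obstruction \(FQ^D_\rho\) vanishes.
\end{enumerate}
They can be taken homotopic to any prescribed connected cyclic cover of \(S\),
of degree at least four in \textup{(a)} and at least three in \textup{(b)}.

\item The manifold \(X\) contains a dual family if and only if \(\pi_1Y\)
contains a surface group.

\item Suppose that \(Y\) is closed and aspherical. Then every
\(\pi_1\)-injective surface \(F\subset Y\) is homotopic in \(X\) to the members
of a nonconcordant family. If \(\pi_1F\) is not malnormal in \(\pi_1Y\), then
moreover \(F\#P\) belongs to a dual family.
\end{enumerate}
All these families keep their properties after any finite number of further
\(S^2\times S^2\)-stabilizations.
\end{maintheorem}

Here \(H\) is \emph{malnormal} if \(H\cap tHt^{-1}=1\) for all \(t\notin H\).
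Theorem~\ref{thm:cables} is a more precise form of (i), and gives the following
examples.

\begin{corollary}\label{cor:examples}
Families of both types \textup{(a)} and \textup{(b)} exist:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item in every closed oriented aspherical four-dimensional mapping torus;
\item in every oriented bundle whose base and fiber are closed aspherical
two-manifolds, and in every oriented hyperbolic four-manifold with an embedded
totally geodesic surface;
\item in \(M\times S^1\), homotopic to any given \(\pi_1\)-injective surface in
an oriented three-manifold \(M\);
\item in the single manifold \(\Sigma_2\times T^2\), in every genus \(g\geq1\).
\end{enumerate}
Moreover, every \(\pi_1\)-injective map \(T^2\to T^4\) is homotopic to the
members of a nonconcordant family.
\end{corollary}

In (3) the surface subgroup is nonnormal whenever it is nonnormal in
\(\pi_1M\), for instance when \(M=N_g^K\). In Niu's own homotopy class in
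\(Y_\tau\), a single M\"obius band already produces an infinite family
(Remark~\ref{rem:one-band}). By Daher--Powell \cite{DP}, locally flat
concordance of smooth surfaces implies smooth concordance, so our results also
hold topologically.

A surface subgroup alone does not give a nonconcordant family without
stabilization (Remark~\ref{rem:plumbing}). We do not decide whether the
stabilization can be omitted from the first assertion of (iii).
Proposition~\ref{prop:malnormal} shows that our obstructions cannot achieve this
when \(\pi_1F\) is malnormal.

Lin--Wu--Xie--Zhang \cite{LWXZ} obstruct isotopy of \(\pi_1\)-injective
surfaces with a common dual. Lin--Wu \cite{LW} give homotopic tori with a common
dual in \(T^4\#(S^2\times S^2)\) that remain nonisotopic under stabilization.
Corollary~\ref{cor:examples}(3), with \(M=T^3\), gives such tori that remain
nonconcordant. Miller--Stees \cite{MS} use spinning, surgery and lower central
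quotients to produce nonconcordant links of spheres. Their method is close to
ours, but it does not treat \(\pi_1\)-injective surfaces of positive genus.

We use two obstructions. The first applies Stallings' theorem \cite{Stallings}
to the complement of the lifted surface in the universal cover. For knots in
three-manifolds this idea was developed by Heck \cite{Heck} and Stees
\cite{Stees}. Our examples are cables of \(S\) with a spun string link inserted
between two adjacent sheets. When the string link is a braid, this is the
braiding construction of Fintushel--Stern \cite{FS} and Smith \cite{Smith}. Two
observations make the obstruction work in an arbitrary manifold. First, the
ambient manifold imposes at most one relation on the relevant finite quotient.
Second, the unmodified cable has an intrinsic group-theoretic property, that of
having \emph{parallel} sheets. This property is insensitive to the way in which
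a concordance permutes the sheets, so it replaces the normalizer hypothesis.

The second obstruction is the integral homology class of the double curves of a
homotopy. It is part of the Dax and Hatcher--Quinn invariants \cite{Dax,HQ}. We
show that a cross-ratio of these classes has no indeterminacy in any ambient
manifold, and that a dual sphere removes all ambiguity at the ends of a
concordance.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:peripheral} and~\ref{sec:double} set up the two obstructions.
Section~\ref{sec:cables} treats cables and proves part (i) of the Main Theorem.
Section~\ref{sec:applications} proves parts (ii) and (iii) and
Corollary~\ref{cor:examples}. Section~\ref{sec:questions} discusses the
malnormal case and the remaining questions.

\section{The peripheral obstruction}\label{sec:peripheral}

In this section, we define an algebraic equivalence relation that is implied by
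image concordance. We then examine its behaviour under string-link insertion.

\subsection{Sheets and nilpotent quotients}

\begin{convention}
Four-manifolds are smooth, connected and oriented. They may be noncompact or
have boundary. From now on, a surface in a four-manifold is embedded in the
interior and is \(\pi_1\)-injective. We write \(\pi\) for the ambient
fundamental group and \(H\leq\pi\) for the surface subgroup. The universal cover
of \(Y\) is \(\widetilde Y\), and the cover with group \(H\) is \(Y_H\).
\end{convention}

Let \(F\subset Y\) be a surface with exterior \(E\). Put
\[
   G=\pi_1E,\qquad \Gamma=\ker(G\to\pi),\qquad
   \Pi=\operatorname{im}(\pi_1\partial\nu F\to G).
\]
Then \(\Gamma=\pi_1\widetilde E\), where \(\widetilde E\subset\widetilde Y\) is
the preimage of \(E\). The components of the preimage of \(F\) in
\(\widetilde Y\) are planes, which we call \emph{sheets}. They are indexed by
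\[
   \Omega=G/\Pi\Gamma=\pi/H .
\]
An element of \(G\) is \emph{peripheral} for a sheet \(a\) if it lies in
\(v\Pi v^{-1}\) for some \(v\) in the coset \(a\). Such an element commutes with
a meridian of \(a\).

Let \(\gamma_1\Gamma=\Gamma\) and \(\gamma_{j+1}\Gamma=[\Gamma,\gamma_j\Gamma]\).
The letter \(V\) denotes one of the verbal subgroups \(V\Gamma=\gamma_j\Gamma\)
or \(V\Gamma=\gamma_j\Gamma\cdot\Gamma^p\), where \(p\) is prime and
\(\Gamma^p\) is generated by the \(p\)th powers. Bars denote images in
\(\overline G=G/V\Gamma\). The image of a peripheral element is again called
peripheral.

\begin{definition}
Two surfaces \(F,F'\) are \emph{\(V\)-equivalent} if there is an isomorphism
\(\overline G\to\overline G'\) that carries \(\overline\Gamma\) onto
\(\overline\Gamma'\) and \(\overline\Pi\) onto \(\overline\Pi'\).
\end{definition}

We use Stallings' theorem in the following form: a homomorphism of groups that
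is bijective on \(H_1\) and surjective on \(H_2\) induces isomorphisms modulo
every \(\gamma_j\) \cite{Stallings}. It therefore does so modulo \(V\).

\begin{lemma}\label{lem:invariance}
Image-concordant surfaces are \(V\)-equivalent.
\end{lemma}

\begin{proof}
Let \(W\) be the exterior of a concordance, with preimage
\(\widetilde W\subset\widetilde Y\times I\). The normal disk and circle bundles
of the concordance deformation retract to either end. Mayer--Vietoris therefore
gives \(H_*(\widetilde W,\widetilde E)=0\). By Stallings' theorem,
\(\Gamma\to\pi_1\widetilde W\) is an isomorphism modulo \(V\). Hence
\[
   \overline G\longrightarrow \pi_1W/V\pi_1\widetilde W
\]
is an isomorphism of extensions of \(\pi\). It sends \(\overline\Pi\) onto the
image of the group of the normal circle bundle. The same holds at the other end.
\end{proof}

\begin{definition}\label{def:parallel}
Let \(2\leq d\leq\infty\). A surface is \emph{\(d\)-parallel modulo \(V\)} if,
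for every sheet \(a\) and every \(h\in\pi\) fixing \(a\), some lift of \(h\) to
\(\overline G\) is peripheral for at least \(d\) sheets, one of which is \(a\).
\end{definition}

This property refers only to the triple
\((\overline G,\overline\Gamma,\overline\Pi)\), so \(V\)-equivalence preserves
it.

\subsection{String-link insertions}

Let \(\sigma\) be a pure string link in \(U=D^2\times I\). By Stallings'
theorem, the group of its exterior agrees modulo \(V\) with the free group on
the bottom meridians \(x_i\). The zero-framed longitudes are elements of this
quotient. The \emph{Artin automorphism} conjugates each \(x_i\) by the \(i\)th
longitude and fixes the product of the \(x_i\).

A \emph{twisting region} for a surface \(F\subset Y\) is an embedded
\(S^1\times U\subset Y\) that meets \(F\) in the product of \(S^1\) with the
trivial two-strand string link. Replacing this string link by \(\sigma\) gives a
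surface \(F(\sigma)\) homotopic to \(F\).

\begin{lemma}\label{lem:insertion}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\sigma\) has linking number zero, then some homotopy from \(F\) to
\(F(\sigma)\) keeps distinct sheets disjoint.
\item If both longitudes of \(\sigma\) are trivial modulo \(V\), then
\(F(\sigma)\) is \(V\)-equivalent to \(F\).
\end{enumerate}
\end{lemma}

\begin{proof}
A two-strand string link with linking number zero can be trivialized by crossing
each strand only with itself \cite{HL90}. Taking the product with \(S^1\) proves
(i).

For (ii), let \(\Phi\) be the free group of rank two modulo \(V\). Use the zero
framings to identify the boundaries of the exteriors of \(\sigma\) and of the
trivial string link. The group of this genus-two surface is generated by the
bottom meridians and the longitudes. So the two exteriors have maps to
\(K(\Phi,1)\) that induce the quotient by \(V\) and agree on the boundary. In
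the exteriors of \(F\) and \(F(\sigma)\), use these maps to replace the part
inside the twisting region by \(S^1\times K(\Phi,1)\). We get the same space,
with the same map from the normal circle bundle. By van Kampen's theorem, its
group is the quotient of either exterior group by a subgroup of \(V\Gamma\),
compatibly with the maps to \(\pi\). This proves (ii).
\end{proof}

We now choose string links \(\sigma_r\), \(r\geq0\). Throughout, \(k=2r+1\). The
longitudes of \(\sigma_r\) will lie in \(\gamma_k\). Their classes modulo
\(\gamma_{k+1}\) are elements \(l_1(x,y),l_2(x,y)\) of degree \(k\) in the free
Lie ring on the meridians \(x,y\).

Let \(\sigma_0\) be the full twist, so that \(l_1=y\) and \(l_2=x\). For
\(r\geq1\), put \(y_j=\ad_x^j(y)\) and
\[
   l_1=-\sum_{j=0}^{r-1}(-1)^j[y_j,y_{2r-1-j}],\qquad l_2=y_{2r}.
\]
The sum for \([x,l_1]\) telescopes to \(-[y_0,y_{2r}]\). Hence
\begin{equation}\label{eq:special}
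   [x,l_1]+[y,l_2]=0 .
\end{equation}
Every pair of elements of degree \(k\geq2\) satisfying \eqref{eq:special} is
realized by a string link with longitudes in \(\gamma_k\). This follows from the
surjectivity of the Artin representation, proved by Habegger--Lin \cite{HL98}.
Let \(\sigma_r\) be such a string link. These are string-link versions of
Milnor's examples \cite{Milnor}, beginning with the Whitehead link.

For a prime \(p>k+1\), put
\[
   V_p\Gamma=\gamma_{k+2}\Gamma\cdot\Gamma^p .
\]

\begin{lemma}\label{lem:powers}
The longitudes of \(\sigma_r^n\) lie in \(\gamma_k\) and have classes
\(nl_1,nl_2\). If \(p\) divides \(n\), they are trivial modulo \(V_p\).
\end{lemma}

\begin{proof}
For \(r=0\), the longitudes are \((xy)^nx^{-n}\) and \((xy)^ny^{-n}\). For
\(r\geq1\), the Artin automorphism of \(\sigma_r\) is the identity modulo
\(\gamma_{k+1}\), so it acts trivially on \(\gamma_k/\gamma_{k+2}\). Modulo
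\(\gamma_{k+2}\), the longitudes of \(\sigma_r^n\) are therefore the \(n\)th
powers of those of \(\sigma_r\).
\end{proof}

\subsection{A Lie algebra computation}\label{subsec:lie}

For \(2\leq d<\infty\), let \(T=\Z/d\). For \(d=\infty\), let
\(T=\{1,2,3,4\}\) and put \(x_0=x_5=0\). In the free Lie ring on the \(x_i\),
\(i\in T\), define
\[
   \mu=\sum_{i\in T}x_i,\qquad
   \lambda_i=l_1(x_i,x_{i+1})+l_2(x_{i-1},x_i).
\]

\begin{lemma}\label{lem:lie}
Let \(r\geq1\). The elements \(\lambda_i\) are not all equal. If \(d\geq3\),
they are not all equal modulo the ideal generated by \(\mu\).
\end{lemma}

\begin{proof}
We evaluate in the Lie algebra \((\R^3,\times)\) with its invariant inner
product. Since \(\ad_x\) is skew,
\[
   \langle y,y_{2r}\rangle=(-1)^r|y_r|^2,\qquad
   \langle x,[y_j,y_{2r-1-j}]\rangle=\langle y_{j+1},y_{2r-1-j}\rangle
   =(-1)^{r-1-j}|y_r|^2 .
\]
Thus \(\langle x,l_1\rangle+\langle y,l_2\rangle=(-1)^r(r+1)|y_r|^2\), and
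\begin{equation}\label{eq:squares}
   \sum_{i\in T}\langle x_i,\lambda_i\rangle
   =(-1)^r(r+1)\sum_{i\in T}\bigl|\ad_{x_i}^r(x_{i+1})\bigr|^2 .
\end{equation}
The right side is nonzero when the vectors \(x_1,x_2\) are independent. If
\(d\geq3\), we may also choose the vectors so that \(\mu=0\). Equality of the
\(\lambda_i\) would then make the left side zero.

If \(d=2\) and \(\lambda_1=\lambda_2\), then \eqref{eq:special} gives
\([\mu,\lambda_1]=0\) in the free Lie ring. Hence \(\lambda_1=\lambda_2=0\),
which again contradicts \eqref{eq:squares}.
\end{proof}

Call a prime \(p\) \emph{good} for \((d,r)\) if \(p>k+1\) and, when \(r\geq1\),
Lemma~\ref{lem:lie} remains true over \(\Fp\). Both Lie rings in the lemma are
free abelian groups, so all but finitely many primes are good.

We record two standard facts. Let \(\Phi\) be a free group modulo \(V_p\).
Since \(p\geq k+2\), the Magnus expansion over \(\Fp\), truncated above degree
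\(k+1\), factors through \(\Phi\). So, for \(j\leq k+1\), the group
\(\gamma_j\Phi/\gamma_{j+1}\Phi\) is the degree-\(j\) part of the free Lie
algebra over \(\Fp\). Also, in a free Lie algebra over a field, a nonzero
element of degree one commutes only with its scalar multiples.

\section{The double-curve obstruction}\label{sec:double}

A dual sphere makes \(\Gamma\) trivial, so Section~\ref{sec:peripheral} says
nothing about dual families. In this section, we construct the invariants that
distinguish them.

\subsection{Tracks and their double curves}

Let \(F\) be a surface in a four-manifold \(X\), and let
\(\widehat F\subset X_H\) be its preferred lift. A \emph{track} from \(F\) to a
surface \(F'\) is a map \(A:\Sigma\times I\to X_H\times I\) that restricts to
\(\widehat F\) at level \(0\) and to a lift \(\widehat F'\) of \(F'\) at level
\(1\). The \emph{ends} of \(A\) are these two oriented submanifolds, without
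their parametrizations. We regard \(A\) as a three-chain.

Let \(t\in\pi\setminus H\) and \(K=H\cap tHt^{-1}\). There are two coverings
\[
   p_1,p_2:X_K\to X_H,\qquad
   p_1(K\widetilde x)=H\widetilde x,\quad p_2(K\widetilde x)=Ht^{-1}\widetilde x .
\]
They identify \(X_K\) with an off-diagonal component of
\(X_H\times_XX_H\). In particular, \((p_1,p_2)\) is proper, so \(p_1^{-1}A\) and
\(p_2^{-1}A\) have compact intersection. They are disjoint at levels \(0\) and
\(1\), because \(F\) and \(F'\) are embedded. We define
\[
   \delta_t(A)=(p_1^{-1}A)\cdot(p_2^{-1}A)\in H_1(X_K)=H_1(K).
\]
This is the class of the ordered double curves with \emph{label} \(HtH\).

The normalizer \(N_\pi(H)\) acts on \(X_H\). Call \(q\in N_\pi(H)\)
\emph{admissible} if it has order at least four in \(N_\pi(H)/H\), possibly
infinite, and acts trivially on \(H_2(H)\cong\Z\). For such \(q\), put
\(A_i=q^iA\) and define the \emph{cross-ratio}
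\[
   \chi_q(A)=(A_1-A_2)\cdot(A_3-A_4)\in H_1(X_H)=H_1(H).
\]
Both \(\delta_t\) and \(\chi_q\) add under concatenation of tracks. Both vanish
on any lift of a concordance.

\begin{proposition}\label{prop:independence}
\begin{enumerate}[label=\textup{(\roman*)}]
\item In any four-manifold, \(\chi_q(A)\) depends only on the ends of \(A\).
\item If \(X=Y\#m(S^2\times S^2)\), with \(m\geq0\) and \(\pi_2Y=0\), then
\(\delta_t(A)\) depends only on the ends of \(A\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(A'\) have the same ends as \(A\). Then \(W=A'-A\) is a three-cycle.

For (i), put \(W_i=q^iW\) and \(\widehat F_i=q^i\widehat F\). We have
\[
   \chi_q(A')-\chi_q(A)=(W_1-W_2)\cdot(A_3'-A_4')+(A_1-A_2)\cdot(W_3-W_4).
\]
Push the cycles \(W_i\) to level \(0\). Up to sign, each term becomes the
intersection in \(X_H\) of a three-dimensional class with a class
\([\widehat F_i]-[\widehat F_j]\). The latter maps to zero in \(H_2(H)\), so it
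is spherical by Hopf's theorem. The intersection is therefore represented by a
one-cycle that factors through \(S^2\), and it vanishes.

For (ii), the same argument writes \(\delta_t(A')-\delta_t(A)\) as
\[
   \pm(p_1^{-1}W)\cdot(p_2^{-1}\widehat F)\pm(p_1^{-1}\widehat F)\cdot(p_2^{-1}W).
\]
The module \(H_2(\widetilde X)\cong\Z[\pi]^{2m}\) is free over \(\Z[H]\), so
\(H_1(H;H_2\widetilde X)=0\). Also \(H_3(H)=0\). The spectral sequence of
\(\widetilde X\to X_H\) now shows that \([W]\) comes from
\(H_3(\widetilde X)\). For such a representative, each \(p_i^{-1}W\) is a
locally finite sum of cycles that lift to \(\widetilde X\). Both terms are thus
finite sums of one-cycles that lift to \(\widetilde X\), and they vanish.
\end{proof}

\begin{lemma}\label{lem:ends}
Let \(A',A''\) be tracks from \(F\) to surfaces \(F',F''\). Suppose that one
embedded sphere meets each of the three surfaces transversely in one point. If
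\(F'\) and \(F''\) are image-concordant, then \(\chi_q(A')=\chi_q(A'')\). In the
setting of Proposition~\ref{prop:independence}\textup{(ii)}, also
\(\delta_t(A')=\delta_t(A'')\).
\end{lemma}

\begin{proof}
Let \(\widehat P\subset X_H\) be the lift of the sphere that meets
\(\widehat F\), oriented so that \(\widehat F\cdot\widehat P=1\). Append to
\(A'\) the lift of the concordance that starts at \(\widehat F'\). The resulting
track ends at an oriented lift of \(F''\). This lift and \(\widehat F''\) are
both homologous to \(\widehat F\), so both have intersection number \(1\) with
\(\widehat P\). But \(\widehat P\) meets the whole preimage of \(F''\) in a
single point. The two oriented lifts therefore coincide, and
Proposition~\ref{prop:independence} applies.
\end{proof}

We will compute cross-ratios as follows. Suppose that \(q\) fixes a class
\(\xi\in H_1(H)\), that \(A\cdot qA=\xi\), and that \(A\) meets no other
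translates than \(q^{\pm1}A\). Then \(A_i\cdot A_{i+1}=\xi\) for all \(i\).
Intersection in codimension two is symmetric, so
\begin{equation}\label{eq:cross-ratio}
   \chi_q(A)=-A_2\cdot A_3-A_1\cdot A_4=
   \begin{cases}-2\xi,& q^4\in H,\\ -\xi,& q^4\notin H.\end{cases}
\end{equation}

\subsection{Realization}

If \(HtH=Ht^{-1}H\), write \(t^{-1}=h_1th_2\) with \(h_1,h_2\in H\). Then
\((th_2)^2\in H\), as noted in \cite{Niu}. So in this \emph{self-dual} case we
always choose the representative \(t\) with \(t^2\in H\). It acts on \(X_K\) as
an orientation-preserving involution that exchanges \(p_1\) and \(p_2\).

The next lemma changes Whitney arcs along an annulus, as in \cite{KPRT}, and
then applies the Norman trick \cite{Norman} as in \cite{ST}.

\begin{lemma}\label{lem:realization}
Let \(F\subset X=Y\#(S^2\times S^2)\) meet \(P^*\) transversely once. Let
\(t\notin H\) and \(\kappa\in K=H\cap tHt^{-1}\). There is a homotopy from
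\(F\) to a surface \(F'\), also meeting \(P^*\) transversely once, that has a
single double circle. Its track \(A\) has only the labels \(Ht^{\pm1}H\), and
\[
   \pm\delta_t(A)=
   \begin{cases}
   [\kappa]+t_*[\kappa],& HtH\text{ self-dual},\\
   [\kappa],&\text{otherwise}.
   \end{cases}
\]
\end{lemma}

\begin{proof}
Perform a finger move, away from \(P^*\), along an arc that lifts to an arc from
the sheet \(H\) to the sheet \(tH\). This creates double points \(z_\pm\), with
nearby lifts \(\widetilde z_\pm\) on both sheets. The point
\(\kappa\widetilde z_-\) also lies on both sheets. Join it to
\(\widetilde z_+\) by a path in each sheet. The projections of these paths to
\(\Sigma\) have four distinct endpoints. By pushing crossings off the endpoints,
we make them disjoint and embedded without changing their homotopy classes. We
also keep them away from \(F\cap P^*\).

The resulting Whitney circle lifts to a loop in \(\widetilde X\). The sphere
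\(P\) kills the meridian of \(P^*\), so \(\pi_1(X\setminus P^*)\cong\pi\). Hence
the circle bounds an immersed Whitney disk disjoint from \(P^*\). Correct its
framing by boundary twists, and push its self-intersections off its boundary
\cite[Chapter~1]{FQ}. The disk is now framed and embedded, and its interior
meets the surface in finitely many points. Two disjoint arcs do not separate
\(\Sigma\). We can therefore tube these points into parallel copies of \(P^*\),
along disjoint paths that miss the Whitney arcs. This gives a framed embedded
Whitney disk whose interior misses the surface and \(P^*\). The Whitney move
produces \(F'\).

The homotopy has one double circle, traced by \(z_+\) and \(z_-\). Its lift runs
from \(\widetilde z_-\) through the finger move to \(\widetilde z_+\), and then
through the Whitney move to \(\kappa\widetilde z_-\). So one ordering of its
sheets contributes \(\pm[\kappa]\) to \(\delta_t(A)\). The other ordering has
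label \(Ht^{-1}H\), and contributes only in the self-dual case. There it is the
image of the first under the involution \(t\). The orientations agree, because
\(t\) preserves the ambient orientation and the intersection is symmetric.
\end{proof}

\section{Image nonconcordance of cables}\label{sec:cables}

In this section, we construct the unstabilized families and prove part (i) of
the Main Theorem.

\subsection{The construction}

Fix \(2\leq d\leq\infty\). Let \(B\) be the unit disk if \(d<\infty\), and an
annulus if \(d=\infty\). Let \(S\) be a closed oriented surface of positive
genus, and assume that
\[
   S\times B\subset\operatorname{int}Y
   \quad\text{is embedded and \(\pi_1\)-injective.}
\]
Choose a nonseparating simple closed curve \(c\subset S\). Let
\(f:S\to S^1=\R/\Z\) be a smooth map that collapses the complement of an annulus
\(c\times[0,1]\) to \(0\). We take \(f\) to be the projection on this annulus,
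apart from a smoothing near its boundary.

Define a knot \(J\subset S^1\times B\), and an arc with endpoints on \(J\), as
follows.
\begin{itemize}
\item If \(d<\infty\), let \(J=\{(\theta,z):(2z)^d=e^{2\pi i\theta}\}\). The arc
is a segment joining two adjacent points of \(J\) in the slice
\(\theta=\frac12\).
\item If \(d=\infty\), let \(J=S^1\times\{b\}\), with \(b\) an interior point.
The arc runs from \((\frac13,b)\) to \((\frac23,b)\) and goes once around \(B\).
\end{itemize}
Let \(U\) be a ball neighbourhood of the arc. Identify it with \(D^2\times I\)
so that \(J\cap U\) is the trivial string link, with both strands oriented
upwards. Put
\[
   F_0=(f\times\operatorname{id})^{-1}(J)\subset S\times B,\qquad
   F_{r,n}=F_0(\sigma_r^n),
\]
where the twisting region is \(c\times U\).

If \(d<\infty\), then \(F_0\) is the \(d\)-fold cyclic cover \(\Sigma\) of \(S\)
dual to \(c\). Every connected cyclic cover arises in this way, since a
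surjection \(H_1(S)\to\Z/d\) lifts to a surjection onto \(\Z\). If
\(d=\infty\), then \(F_0\) is a copy \(\Sigma\) of \(S\). In both cases \(H\) is
normal in \(\pi_1(S\times B)\), with cyclic quotient of order \(d\).

The corresponding cover of \(S\times B\) embeds in \(Y_H\). We identify it with
\(\Sigma\times\widehat B\), where \(\widehat B\) is a disk or an infinite strip,
so that the lifts of \(F_0\) are the surfaces \(\Sigma\times\{z_i\}\). Here
\(i\) runs through \(\Z/d\) or \(\Z\). For finite \(d\), this identification
untwists the disk factor. The twisting region has one lift joining the \(i\)th
surface to the \((i+1)\)st, for each \(i\). We regard the set \(T\) of
Section~\ref{subsec:lie} as a set of sheets.

\begin{lemma}\label{lem:F0-parallel}
The surface \(F_0\) is \(d\)-parallel modulo every \(V\).
\end{lemma}

\begin{proof}
The group \(\pi\) acts transitively on sheets, so it suffices to consider the
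sheet over \(\Sigma\times\{z_1\}\) and an element \(h\in H\). Represent \(h\) by
a loop in \(\Sigma\times\{z\}\), where \(z\) differs from all \(z_i\). For each
\(i\), move \(z\) along an arc towards \(z_i\) that avoids the other points.
This shows that the loop is peripheral for all \(d\) sheets.
\end{proof}

\subsection{The monodromy}

Fix \(r\), \(n\) and a prime \(p>k+1\), and put \(V=V_p\). Let
\(F_T\subset Y_H\) be the union of the lifts of \(F_{r,n}\) indexed by \(T\).
Choose a disk \(D\subset\widehat B\) with \(F_T\) in the interior of
\(\Sigma\times D\), taking \(D=\widehat B\) if \(d<\infty\). Put
\[
   Z=Y_H\setminus(\Sigma\times\operatorname{int}D),\qquad
   G_T=\pi_1(Y_H\setminus F_T),\qquad
   \overline G_T=G_T/V\ker(G_T\to H).
\]
Let \(\Phi_T\) be the free group on the meridians \(x_i\), \(i\in T\), modulo
\(V\). We also write \(\mu\) for their product, which is the class of
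\(\partial D\). Call \(S\) \emph{spherically trivial} if every class in
\(H_2(\widetilde Y)\) has intersection number zero with each sheet of \(S\).
This holds when \(\pi_2Y=0\), and it is preserved by stabilization.

\begin{lemma}\label{lem:monodromy}
We have \(\overline G_T\cong\Phi\rtimes H\), where \(\Phi\) is either
\(\Phi_T\) or \(\Phi_T/\langle\!\langle\mu\rangle\!\rangle\). The first case
holds if \(S\) is spherically trivial. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(H\) commutes with \(\mu\), and the image of \(\pi_1Z\) is
\(\langle\mu\rangle H\);
\item some \(h\in H\) acts on \(\Phi\) by an automorphism \(\psi\) with
\[
   \psi(x_i)x_i^{-1}=n[\lambda_i,x_i]\in\gamma_{k+1}\Phi
   \qquad(i\in T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin inside \(\Sigma\times D\). Cut \(\Sigma\) along the boundaries of the
lifts of \(c\times[0,1]\). Over each of these annuli, the complement of \(F_T\)
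is the product of a circle with a string-link complement. Over the other pieces,
it is the product with a punctured disk. Modulo \(V\), the inclusions identify
all the string-link and punctured-disk groups with \(\Phi_T\). By van Kampen's
theorem, the group of \((\Sigma\times D)\setminus F_T\) becomes
\(\Phi_T\rtimes H\) when its kernel over \(H\) is reduced modulo \(V\). Here
\(H\) is represented on \(\Sigma\times\{*\}\), with \(*\in\partial D\).

A loop \(h\) that crosses each annulus once acts by the Artin automorphism of
the composite string link \(L\). This string link is obtained from the trivial
one by inserting \(\sigma_r^n\) between each pair of consecutive strands. If
\(d=\infty\), the two outermost insertions only tie local knots, which have no
effect on nilpotent quotients.

The Artin automorphism of \(\sigma_r^n\) is trivial modulo \(\gamma_{k+1}\). By
van Kampen's theorem, an insertion therefore does not change the string-link
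group modulo \(\gamma_{k+1}\). It multiplies the longitudes of its two strands
by those of \(\sigma_r^n\), evaluated on conjugates of \(x_i,x_{i+1}\). These
factors are central modulo \(\gamma_{k+1}\). By Lemma~\ref{lem:powers}, the
\(i\)th longitude of \(L\) thus lies in \(\gamma_k\) and has class
\(n\lambda_i\). This gives (ii).

We now attach \(Z\). Let \(\widetilde Z\subset\widetilde Y\) be its preimage.
The union \(\widetilde Y=\widetilde Z\cup(\widetilde\Sigma\times D)\) is simply
connected, so \(\mu\) normally generates \(\pi_1\widetilde Z\). A normal
generating set of a nilpotent group generates it. Hence
\(\pi_1\widetilde Z/V\pi_1\widetilde Z\) is generated by \(\mu\), and has order
\(p\) or \(1\). The exact sequence
\[
   H_2(\widetilde Y)\longrightarrow H_2(\widetilde Y,\widetilde Z)\cong\Z
   \longrightarrow H_1(\widetilde Z)\longrightarrow0
\]
shows that the order is \(p\) when \(S\) is spherically trivial. It follows that
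\(\pi_1(\Sigma\times\partial D)=H\times\langle\mu\rangle\) maps onto
\(\pi_1Z/V\pi_1\widetilde Z\), with kernel generated by \(\mu^p\) or by \(\mu\).
Attaching \(Z\) therefore adds no generator to \(\Phi_T\rtimes H\), and at most
the relation \(\mu=1\). The remaining assertions follow.
\end{proof}

\subsection{The nonconcordance theorem}

\begin{theorem}\label{thm:cables}
Assume one of the following:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item \(r=0\) and \(4\leq d\leq\infty\);
\item \(r\geq1\) and \(3\leq d\leq\infty\);
\item \(r\geq1\), \(d=2\), and \(S\) is spherically trivial.
\end{enumerate}
Let \(p\) be good for \((d,r)\). Then \(F_{r,n}\) is \(V_p\)-equivalent to
\(F_0\) if and only if \(p\) divides \(n\). The surfaces \(F_{r,p}\), with \(p\)
ranging over the good primes, form a nonconcordant family in \(Y\) and in every
stabilization of \(Y\).

If \(r=0\), the surfaces \(F_{0,p}\#P\) form a dual family, also after further
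stabilization. If \(r\geq1\), any two surfaces \(F_{r,p}\) are
\(\gamma_{2r+1}\)-equivalent and are joined by a homotopy that keeps distinct
sheets disjoint.
\end{theorem}

\begin{proof}
If \(p\) divides \(n\), the equivalence follows from
Lemmas~\ref{lem:insertion}(ii) and~\ref{lem:powers}. Conversely, suppose that
\(F_{r,n}\) is \(V_p\)-equivalent to \(F_0\). By Lemma~\ref{lem:F0-parallel},
it is \(d\)-parallel modulo \(V_p\).

Let \(\Phi\), \(h\) and \(\psi\) be as in Lemma~\ref{lem:monodromy}. Under each
of (C1)--(C3), the group \(\Phi\) is a free group of rank at least two modulo
\(V_p\), and each \(x_i\) belongs to a basis. For every \(a\in T\), there is a
lift \(s_a\in\overline G\) of \(h\) that is peripheral for a set \(R_a\ni a\) of
at least \(d\) sheets. Filling in the sheets outside \(T\) maps the preimage of
\(H\) in \(\overline G\) onto \(\overline G_T\). We keep the name \(s_a\) for
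the image, and distinguish two cases.

\medskip
\noindent\emph{Case 1: \(R_a=T\) for some \(a\).}
Then \(s_a\) commutes with a \(\Phi\)-conjugate of every \(x_i\). These
conjugates generate the nilpotent group \(\Phi\). Since \(s_a\in\Phi h\), it
follows that \(\psi\) is conjugation by some \(u\in\Phi\). The automorphism
\(\psi\) is trivial modulo \(\gamma_{k+1}\), and the centre of
\(\Phi/\gamma_{k+1}\Phi\) is \(\gamma_k\Phi/\gamma_{k+1}\Phi\). Hence
\(u\in\gamma_k\Phi\). Its class \(\zeta\) satisfies
\begin{equation}\label{eq:case-one}
   [n\lambda_i-\zeta,x_i]=0\qquad(i\in T).
\end{equation}

\medskip
\noindent\emph{Case 2: \(R_a\neq T\) for all \(a\).}
If \(d<\infty\), only the sheets in \(T\) meet \(\widetilde\Sigma\times D\). If
\(d=\infty\), only finitely many sheets meet it. In either case, \(R_a\)
contains a sheet disjoint from \(\widetilde\Sigma\times D\). Thus \(s_a\) is
conjugate into the image of \(\pi_1Z\). By Lemma~\ref{lem:monodromy}(i), it is
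conjugate by an element of \(\Phi\) to \(\mu^{j_a}h\), for some integer \(j_a\).
Since \(s_a\) is also peripheral for \(a\), the element \(\mu^{j_a}h\) commutes
with a \(\Phi\)-conjugate of \(x_a\).

Suppose that \(r\geq1\). Then \(\psi\) is trivial modulo \(\gamma_3\), so
\(j_a[\mu,x_a]=0\) in degree two. Hence either \(\mu=1\) in \(\Phi\) or \(p\)
divides \(j_a\), and we may take \(j_a=0\). For every \(r\), conjugation by
\(\mu^{j_a}h\) is now the identity modulo the central subgroup
\(\gamma_{k+1}\Phi\). As it fixes a conjugate of \(x_a\), it fixes \(x_a\).
Therefore
\begin{equation}\label{eq:case-two}
   [n\lambda_a+j_a\mu,x_a]=0\qquad(a\in T),
\end{equation}
with \(j_a=0\) when \(r\geq1\).

\medskip
\noindent\emph{Divisibility.}
If \(r\geq1\), either \eqref{eq:case-one} or \eqref{eq:case-two} makes the
elements \(n\lambda_i\) all equal in the Lie algebra of \(\Phi\). Since \(p\) is
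good, it divides \(n\). If \(r=0\), either equation puts
\(n(\lambda_2-\lambda_1)\) in the \(\Fp\)-span of \(x_1,x_2,\mu\). The
coefficients of \(x_3\) and \(x_4\) agree on this span. But
\[
   \lambda_2-\lambda_1=x_1+x_3-x_0-x_2,
\]
so here they differ by \(2\) if \(d=4\), and by \(1\) otherwise. As \(p\) is
odd, it again divides \(n\).

\medskip
\noindent\emph{The families.}
Suppose that \(F_{r,p}\) and \(F_{r,p'}\) are image-concordant. By
Lemma~\ref{lem:invariance}, the surface \(F_{r,p'}\) is \(V_p\)-equivalent to
\(F_{r,p}\), and hence to \(F_0\). So \(p=p'\). The hypotheses pass to every
stabilization of \(Y\), and the set of good primes does not depend on \(Y\). The
assertions for \(r\geq1\) follow from Lemma~\ref{lem:insertion}.

Finally let \(r=0\). Tube all the surfaces to \(P\) along one arc that misses
the twisting region. Let \(q\in\pi_1(S\times B)\) carry the \(i\)th lift of
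\(F_0\) to the \((i+1)\)st. It is admissible. It also fixes the nonzero class
\([\widehat c\,]\in H_1(H)\) of a lift of \(c\), because all lifts are
homologous. A full twist is made by one crossing change. The product of \(c\)
with \(n\) such crossing changes gives a track \(A\) from \(F_0\#P\) to
\(F_{0,n}\#P\). It satisfies \(A\cdot qA=\pm n[\widehat c\,]\), and it meets no
other translates than \(q^{\pm1}A\). By \eqref{eq:cross-ratio}, these tracks
have distinct cross-ratios for distinct \(n\geq0\). Lemma~\ref{lem:ends} now
gives nonconcordance in \(X\) and in every further stabilization.
\end{proof}

A homotopy that keeps distinct sheets disjoint has no double point with a
nontrivial label, so every \(FQ^D_\rho\) vanishes on it. Applying
Theorem~\ref{thm:cables} to a tubular neighbourhood \(S\times D^2\) therefore
proves part (i) of the Main Theorem.

\begin{remark}
The relation of \(V\)-equivalence is preserved by diffeomorphisms. Hence the
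surfaces \(F_{r,p}\) remain pairwise nonconcordant even if each is moved by an
arbitrary diffeomorphism of \(Y\).
\end{remark}

\section{Applications}\label{sec:applications}

We now prove the rest of the Main Theorem and treat the closed examples.

\subsection{Families with a common dual sphere}

\begin{theorem}\label{thm:dual}
Let \(F\subset X=Y\#(S^2\times S^2)\) meet \(P^*\) transversely once. Assume one
of the following:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item some admissible \(q\in N_\pi(H)\) fixes a nonzero class
\(\xi\in H_1(H)\);
\item \(Y\) is aspherical and \(H\) is not malnormal.
\end{enumerate}
Then \(F\) belongs to a dual family that persists under further stabilization.
\end{theorem}

\begin{proof}
In case (D1), apply Lemma~\ref{lem:realization} with \(t=q\) and
\([\kappa]=n\xi\), for \(n\geq1\). Here \(K=H\) and
\(\delta_q(A)=A\cdot qA\). By \eqref{eq:cross-ratio}, the resulting tracks have
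distinct nonzero cross-ratios.

In case (D2), choose \(t\notin H\) with \(K=H\cap tHt^{-1}\neq1\). The group
\(K\) is free or a surface group, so \(H_1(K;\Q)\neq0\). If \(HtH\) is not
self-dual, choose \(\kappa\in K\) with \([\kappa]\) of infinite order. If it is
self-dual, then \(K'=\langle K,t\rangle\) is torsion-free and contains \(K\)
with index two. Hence \(K'\) is free \cite{Swan} or is the group of a closed
aspherical two-manifold \cite{EM}. In both cases \(H_1(K';\Q)\neq0\). This
space is the \(t\)-invariant part of \(H_1(K;\Q)\), so we can choose \(\kappa\)
with \([\kappa]+t_*[\kappa]\) of infinite order. Now apply
Lemma~\ref{lem:realization} to the powers \(\kappa^n\), \(n\geq1\). The tracks
have distinct nonzero classes \(\delta_t\).

In both cases Lemma~\ref{lem:ends} gives the conclusion, in \(X\) and in every
further stabilization.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(ii)}]
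The condition is necessary because \(\pi_1X=\pi_1Y\). Conversely, let
\(\pi_1S\leq\pi_1Y\) be a surface group. Let \(\Sigma\) be the fourfold cyclic
cover of \(S\) dual to a nonseparating curve. Its group \(H\) satisfies (D1),
with \(q\) inducing a generator of the deck group and \(\xi\) the class of a
lifted curve.

Choose a generic immersion \(\Sigma\to Y\) that induces the inclusion of \(H\),
and tube it to \(P\). Remove its double points by tubing into parallel copies of
\(P^*\), along disjoint paths in \(\Sigma\) \cite{Norman}. Adding spheres
changes neither the genus nor the map on fundamental groups. The result is an
embedded surface with group \(H\) that meets \(P^*\) once. Now apply
Theorem~\ref{thm:dual}.
\end{proof}

\begin{remark}\label{rem:plumbing}
Let \(Y\) be a regular neighbourhood of an immersed torus with one double point.
It is aspherical, with group \(\Z^2*\langle t\rangle\). By the Kurosh theorem,
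every \(\pi_1\)-injective map of a surface to \(Y\) is homotopic to a finite
cover of the torus. For such a cover, \(K=H\cap tHt^{-1}\) is trivial, and the
planes \(p_1^{-1}\widehat F\) and \(p_2^{-1}\widehat F\) meet transversely once.
Their intersection number is a homotopy invariant that vanishes for embeddings.
Thus \(\pi_1Y\) contains a surface group, but \(Y\) contains no embedded
\(\pi_1\)-injective surface.
\end{remark}

\subsection{Arbitrary surfaces in aspherical manifolds}

Let \(F\subset Y\) be a surface, and assume that \(\pi_2Y=0\). The sheets are
contractible. The Thom isomorphism and the sequence of the pair
\((\widetilde Y,\widetilde E)\) therefore give
\begin{equation}\label{eq:homology}
   H_1(\widetilde E)\cong\Z[\Omega],\qquad H_2(\widetilde E)=0 .
\end{equation}
By Stallings' theorem, each \(\Gamma/\gamma_j\Gamma\) is free nilpotent on
meridians \(m_a\), \(a\in\Omega\).

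\begin{theorem}\label{thm:every-surface}
Assume that \(\pi_2Y=0\) and \(H\neq\pi\). Then \(F\) is homotopic in
\(X=Y\#(S^2\times S^2)\) to the members of a nonconcordant family that persists
under further stabilization.
\end{theorem}

\begin{proof}
Choose distinct sheets \(a,b\). For \(n\geq1\), let \(w_n\subset E\) be an
embedded loop representing \([m_a,m_b]^n\). Let \(w\) be a small circle in a
ball in \(E\), and view \(X\) as the result of surgery on \(w\). The loop
\(w_n\) is nullhomotopic in \(Y\), so an ambient isotopy of \(Y\) carries it to
\(w\). Let \(F_n\) be the image of \(F\) at the end of this isotopy. It misses
\(w\), so we may regard it as a surface in \(X\).

The exterior of \(F_n\) in \(X\) has group
\(G/\langle\!\langle w_n\rangle\!\rangle\). If \(\Gamma_n\) is its kernel over
\(\pi\), then
\[
   \gamma_2\Gamma_n/\gamma_3\Gamma_n\cong
   \Lambda^2\Z[\Omega]\big/\langle n\,(va\wedge vb):v\in\pi\rangle .
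\]
The torsion subgroup of this group has exponent exactly \(n\), and further
stabilization does not change it. By Lemma~\ref{lem:invariance}, no two of the
surfaces \(F_n\) are image-concordant.

It remains to show that \(F_n\) is homotopic to \(F\) in \(Y\setminus w\). Make
the given homotopy \(\Sigma\times I\to Y\) transverse to \(w\), and lift it to a
proper map \(\widetilde\Sigma\times I\to\widetilde Y\). Let \(\widetilde w\) be
a lift of \(w\), and let \(\Delta\) be a compact two-chain that it bounds. Up to
sign, the lifted homotopy meets \(\widetilde w\) algebraically
\(\widetilde F_n\cdot\Delta-\widetilde F\cdot\Delta\) times. Each term is
independent of \(\Delta\), because \(H_2(\widetilde Y)=0\). Each term is zero,
because \(\widetilde w\) is nullhomologous in both lifted exteriors.

Choose one \(\widetilde w\) from each \(H\)-orbit, and group its intersection
points into pairs of opposite sign. This accounts once for every point of
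\(\Sigma\times I\) that maps to \(w\). Join each pair by a path in
\(\widetilde\Sigma\times I\). In general position, these paths project to
disjoint arcs, which we thicken to balls. The boundary of each ball lifts to a
nullhomologous sphere in the complement of all lifts of \(w\). That complement
is simply connected, so the sphere is nullhomotopic in it. We can therefore
redefine the homotopy on the balls so that it misses \(w\).
\end{proof}

If \(Y\) is closed and aspherical, then \(\pi\) has cohomological dimension
four, so \(H\neq\pi\). Part (iii) of the Main Theorem thus follows from
Theorem~\ref{thm:every-surface} and case (D2) of Theorem~\ref{thm:dual}.

\subsection{Closed examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (1) and (2), it suffices to find a \(\pi_1\)-injective surface with trivial
normal bundle. Let \(Y\) be the mapping torus of \(\tau:N\to N\), where \(N\) is
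closed, oriented and aspherical. If \(N\) is Haken, take a two-sided
incompressible surface in \(N\).

Otherwise, by geometrization, \(N\) is modelled on \(\mathbb H^3\),
\(\widetilde{\mathrm{SL}}_2\) or \(\mathrm{Nil}\). Every diffeomorphism of such
a non-Haken manifold is isotopic to an isometry \cite{GMT,McS,BK}. Each
component of the compact isometry group contains an element of finite order, so
we may assume that \(\tau\) has finite order. Choose an essential knot
\(J\subset N\) in the set where \(\langle\tau\rangle\) acts freely. In general
position, \(J\) misses its nontrivial translates. The torus \(J\times S^1\)
then embeds under the finite covering \(N\times S^1\to Y\). It is
\(\pi_1\)-injective and has trivial normal bundle. This proves (1).

For (2), use the fiber or the totally geodesic surface. The latter has flat
normal connection, and hence Euler number zero.

For (3), let \(S\subset M\) be the given surface. Apply
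Theorem~\ref{thm:cables}, with \(d=\infty\), to
\(S\times[-1,1]\times S^1\subset M\times S^1\). For (4), take
\(M=\Sigma_2\times S^1\). It contains vertical tori and, for \(g\geq2\), the
genus-\(g\) surfaces \(\{(s,z):z^{g-1}=e^{2\pi if(s)}\}\).

Finally, a \(\pi_1\)-injective map \(T^2\to T^4\) is homotopic to a finite cover
of an embedded linear torus. Degree one is covered by (3). A cover of higher
degree is a tower of nontrivial cyclic covers. Each stage embeds, with trivial
normal bundle, as the cable \(F_0\) of the previous stage. Apply case (C2) or
(C3) of Theorem~\ref{thm:cables} to the last stage.
\end{proof}

\begin{remark}\label{rem:one-band}
In Niu's example \(F\subset Y_\tau\), the manifold is aspherical and
\(N_\pi(H)=H\). The fiber contains a M\"obius band with core \(t\notin H\),
whose boundary \(c=t^2\) is nonseparating on \(F\) \cite[Section~5]{Niu}. The
frontier annulus of this band thickens to a twisting region with label \(HtH\).
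Inserting \(n\) full twists gives a track \(A\) with
\[
   \delta_t(A)=\pm n([c]+t_*[c])=\pm2n[c],
\]
as in the proof of Lemma~\ref{lem:realization}. Since \(N_\pi(H)=H\), each
surface has only one lift to the \(H\)-cover that carries \(H\). Its orientation
is determined by its class in \(H_2(H)\). So
Proposition~\ref{prop:independence}(ii) applies to any image concordance, and
the surfaces with \(n\geq0\) form a nonconcordant family. By
Lemma~\ref{lem:ends}, tubing them to \(P\) gives a dual family.
\end{remark}

\section{Questions and further directions}\label{sec:questions}

One would like to know, for each surface in a closed aspherical four-manifold,
whether its homotopy class contains a nonconcordant family without any
stabilization. If \(H\) is malnormal, all the classes \(\delta_t\) lie in zero
groups, and there is no admissible \(q\). The peripheral obstruction vanishes as
well.

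\begin{proposition}\label{prop:malnormal}
Let \(Y\) be closed and aspherical, and let \(F,F'\subset Y\) be homotopic
surfaces with \(H\) malnormal. Then \(F\) and \(F'\) are \(V\)-equivalent for
every \(V\).
\end{proposition}

\begin{proof}
It suffices to treat \(V=\gamma_j\), for \(j\geq2\). The extension
\(G/\gamma_2\Gamma\) of \(\pi\) by \(\Z[\Omega]\) is classified by the image of
the Thom class in \(H^2(Y;\Z[\Omega])\). This class is Poincar\'e dual to
\([\widehat F]\in H_2(Y_H)\), so the extensions for \(F\) and \(F'\) may be
identified.

The two circle-bundle groups embed in this extension, as extensions of \(H\) by
the meridian of the sheet \(H\). Modulo that meridian, they are two splittings
of an extension of \(H\) by \(\Z[\Omega\setminus\{H\}]\). This module is free
over \(\Z[H]\) by malnormality, and \(H^1\) of a surface group vanishes on free
modules. So the splittings are conjugate. We obtain a homomorphism
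\(G\to G'/\gamma_2\Gamma'\) over \(\pi\) that is induced on the boundary by a
homotopy equivalence \(\partial E\to\partial E'\).

For \(j\geq2\), the module \(L_j=\gamma_j\Gamma'/\gamma_{j+1}\Gamma'\) is the
degree-\(j\) part of the free Lie ring on \(\Omega\). It splits by multidegree,
and each nonzero summand involves a finite set of at least two sheets. The
stabilizer of such a set is finite by malnormality, and hence trivial. Thus
\(L_j\) is free over \(\Z[\pi]\). The obstruction to lifting
\(G\to G'/\gamma_j\Gamma'\) to \(G'/\gamma_{j+1}\Gamma'\), relative to the
boundary, lies in
\[
   H^2(E,\partial E;L_j)\cong H_2(E;L_j).
\]
This group is zero by \eqref{eq:homology}. The resulting maps
\(\Gamma/\gamma_j\Gamma\to\Gamma'/\gamma_j\Gamma'\) of free nilpotent groups are
bijective on abelianizations, so they are isomorphisms.
\end{proof}

\begin{question}
Are homotopic surfaces with malnormal surface subgroup in a closed aspherical
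four-manifold always image-concordant?
\end{question}

This is an equivariant analogue of the slicing problem for links of two-spheres.
A positive answer would show that the stabilization in part (iii) of the Main
Theorem is necessary.

\begin{question}
Does part \textup{(i)} of the Main Theorem have an analogue for closed
four-manifolds in which every embedded \(\pi_1\)-injective surface has nonzero
self-intersection?
\end{question}

The cables of Section~\ref{sec:cables} are not available there, so a different
source of twisting regions would be needed.

\end{document}
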